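\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
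\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integral lattices, orders and fine gradings]{Integral lattices, orders and fine gradings\\ on simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a simple Lie algebra over an algebraically closed valued field of characteristic zero, a lattice whose elements have integral eigenvalues is shown to have at most the volume of a Chevalley order. If the volumes agree, the lattice is automatically closed under the bracket, and it is a Chevalley order. This holds in every residue characteristic, the only exceptions being the types $A_1$, $B_r$ and $G_2$ in residue characteristic $2$.

Over $\overline{\QQ}_p$, every order lies in a Chevalley order if and only if no maximal inner grading has $p$-torsion in its grading group.
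\end{abstract}

\maketitle

\section{Introduction}

The fine gradings on the complex simple Lie algebras, whose study goes back to \cite{PZ}, are now classified (see \cite{EK}, and \cite{Yu} for type $E$). Elduque \cite{Eld} explained the free part of their universal groups: it always defines a grading by a root system. The torsion part has an arithmetic side. The Cartan grading comes with an integral structure, given by a Chevalley basis, while a grading such as the Pauli grading on $\mathfrak{sl}_p$ gives an integral structure that fits in no Chevalley order at the prime $p$. One may then ask what singles out the Chevalley orders.

There is a classical answer to a similar question for the nilradical of a Borel subalgebra. Gerstenhaber \cite{Ger} proved that a space of nilpotent $n\times n$ matrices has dimension at most $\binom n2$, and that in case of equality it is conjugate to the space of strictly triangular matrices. For semisimple Lie algebras the inequality is due to Meshulam and Radwan \cite{MR}, and the case of equality to Draisma, Kraft and Kuttler \cite{DKK}. In these results closure under the product is a conclusion, and not a hypothesis.

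Our purpose is to prove an integral counterpart of this theorem. Subspaces are replaced by lattices over a valuation ring, nilpotency by integrality of the eigenvalues, and dimension by volume. The extremal lattices turn out to be the Chevalley orders (Theorem \ref{th:main}). The result covers $E_8$ at the primes $2$, $3$ and $5$, and the cases in which it fails are determined exactly. We also show that the primes at which some order lies in no Chevalley order are those that occur in the torsion of the maximal inner gradings (Theorem \ref{th:orders}).

The closest earlier work on integral structures assumes closure under the product. Stolin \cite{Sto} described the maximal orders in loop algebras, where the residue characteristic is $0$, and Gan and Yu \cite{GY1,GY2} studied norms and orders in octonion and Albert algebras. Our volume bound adapts the degeneration argument for nilpotent subspaces in \cite{DKK}. The case of equality is settled by perturbing eigenvalues to second order, in the spirit of \cite{MT}. Theorem \ref{th:orders} rests on the work of Levy, McNinch and Testerman \cite{LMT} on nil subalgebras. We do not classify the maximal orders at the torsion primes.

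Sections 2 and 3 collect what is needed on gradings and on lattices. Sections 4 and 5 contain the proof of the main result. Orders are related to gradings in Section 6, and the final section gives applications to lattices over normal domains and to orthogonal decompositions.

\section{Gradings}

Throughout, $\FF$ is an algebraically closed field of characteristic zero, $\cL$ is a finite dimensional simple Lie algebra over $\FF$, and $\bG=\Aut(\cL)^\circ$ is its adjoint group. Conjugacy always refers to $\bG$. We fix a Cartan subalgebra $\frh$, with root system $\Phi$, Weyl group $W$ and weight spaces $\cL(\mu)$, $\mu\in\Phi\cup\{0\}$.

A grading $\cL=\bigoplus_{g\in G}\cL_g$ by an abelian group $G$, generated by the support, identifies the character group $\hat G$ with a quasitorus (a diagonalizable subgroup) of $\Aut(\cL)$.

\begin{df}
The grading is a \emph{maximal inner grading} if $\hat G$ is a maximal quasitorus of $\bG$.
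\end{df}

When $\Aut(\cL)$ is connected, these are the fine gradings, each taken with its universal group \cite{PZ,EK}.

The \emph{torsion primes} of $\bG$ are the prime divisors of $r+1$ for type $A_r$; the prime $2$ for $B_r$, $C_r$, $D_r$ and $G_2$; the primes $2,3$ for $F_4$, $E_6$ and $E_7$; and $2,3,5$ for $E_8$. The next statement is a reformulation of results of Steinberg.

\begin{proposition}\label{pr:torsion}
A prime $p$ is a torsion prime of $\bG$ if and only if it divides the order of $\tor(G)$ for the grading group $G$ of some maximal inner grading.
\end{proposition}

\begin{proof}
For $Q=\hat G$, the group $\tor(G)$ is dual to $Q/Q^\circ$. We use two facts from \cite[\S2]{Ste}. If $p$ is a torsion prime, some elementary abelian $p$-subgroup of $\bG$ lies in no torus. If it is not, every quasitorus $A$ with $A/A^\circ$ a $p$-group lies in a torus and has a connected centralizer.

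In the first case, let $Q$ be a maximal quasitorus containing that subgroup. The subgroup is not in $Q^\circ$, so $p$ divides $|Q/Q^\circ|$.

In the second case, let $Q$ be any maximal quasitorus and let $A/Q^\circ$ be the Sylow $p$-subgroup of $Q/Q^\circ$. The centralizer of $A$ is connected reductive of maximal rank. Its center $Z$ satisfies $A\subseteq Z\subseteq Q$, by maximality of $Q$. The group $Z/Z^\circ$ is dual to the torsion of $\ZZ\Phi/\ZZ\Psi$ for a closed subsystem $\Psi$, so its order is prime to $p$ if $p$ is good \cite[I.4]{SS}. Then $A=Q^\circ$. The only bad prime that is not a torsion prime is $3$ for $G_2$, and there the groups are $\ZZ^2$ and $\ZZ_2^3$ (see \cite[\S7]{Eld}).
\end{proof}

\section{Lattices and orders}

Let $\cO\ne\FF$ be a valuation ring of $\FF$, with maximal ideal $\frm$ and with valuation written multiplicatively, so that $\cO=\{a:|a|\le1\}$. The residue field $k=\cO/\frm$ is algebraically closed. Its characteristic is denoted by $p\ge0$, and a bar denotes reduction modulo $\frm$. A \emph{lattice} in a vector space over $\FF$ is the $\cO$-span of a basis.

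\begin{df}
An element $y\in\cL$ is \emph{integral} if the eigenvalues of $\ad y$, or equivalently the coefficients of its characteristic polynomial, lie in $\cO$. A lattice $\cM$ in $\cL$ is \emph{integral} if all its elements are, and it is an \emph{order} if $[\cM,\cM]\subseteq\cM$.
\end{df}

Orders are integral lattices. The integral elements of $\frh$ form the lattice
\[
\frh_\cO=\{h\in\frh:\alpha(h)\in\cO\text{ for all }\alpha\in\Phi\},
\]
whose dual is $\frh_\cO^*=\cO\otimes\ZZ\Phi$. Put $\bar\frh=\frh_\cO/\frm\frh_\cO$.

Take Chevalley root vectors $e_\alpha$. Thus $[e_\alpha,e_{-\alpha}]=h_\alpha$ is the coroot, and if $\alpha+\beta\in\Phi$ then $[e_\alpha,e_\beta]=\pm(m+1)e_{\alpha+\beta}$, where $m$ is largest with $\beta-m\alpha\in\Phi$.

\begin{df}
The \emph{Chevalley orders} are the conjugates of
\[
\cC=\frh_\cO\oplus\bigoplus_{\alpha\in\Phi}\cO e_\alpha.
\]
The \emph{volume} of a lattice $\cM=\psi(\cC)$, with $\psi\in GL(\cL)$, is $\vol\cM=|\det\psi|$.
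\end{df}

The order $\cC$ is the Lie algebra of the adjoint Chevalley group over $\cO$, and all Chevalley orders have volume $1$. In a subquotient of $\cL$, volumes are measured against the lattice induced by $\cC$. We will use the following elementary facts without further comment.

\begin{itemize}
\item A lattice induces lattices in the successive quotients of any flag of subspaces, and its volume is the product of theirs. Indeed, finitely generated torsion free $\cO$-modules are free.
\item A polynomial with values in $\cO$ on $\cO^n$ has coefficients in $\cO$, because $k$ is infinite. For the same reason, if the product of two linear forms $l,l'$ is $\cO$-valued on a lattice $\cN$, then $l(\cN)\,l'(\cN)\subseteq\cO$.
\item Let a bilinear form be unimodular on a lattice of volume $1$ and $\cO$-valued on a lattice $\cN$. Comparing Gram determinants gives $\vol\cN\le1$, with equality if and only if $\cN$ is self-dual.
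\end{itemize}

The \emph{excluded cases} are those with $p=2$ and $\cL$ of type $A_1$, $B_r$ ($r\ge2$, so including $C_2$) or $G_2$.

\section{Integral lattices in simple Lie algebras}

\emph{In this section we assume that we are not in an excluded case.} We first bound the volume of an integral lattice, and then show that a lattice attaining the bound is compatible with a Cartan grading.

Note that $\bar h_\alpha\neq0$ in $\bar\frh$ for every root $\alpha$. For $p\ne2$ this follows from $\alpha(h_\alpha)=2$. For $p=2$, the Dynkin diagram shows that $\beta(h_\alpha)$ is odd for some root $\beta$.

Make $\ZZ\Phi$ a totally ordered group and put $\cL_{\ge\mu}=\bigoplus_{\nu\ge\mu}\cL(\nu)$. For a lattice $\cM$, let $\cM_\mu$ be the projection of $\cM\cap\cL_{\ge\mu}$ to $\cL(\mu)$, and let $\gr\cM=\bigoplus_\mu\cM_\mu$. This lattice has the same volume as $\cM$.

\begin{proposition}\label{pr:bound}
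Let $\cM$ be an integral lattice. Then:
\begin{enumerate}
\item $\vol\cM\le1$.
\item If $\vol\cM=1$, every regular element of $\frh_\cO$ lies in a conjugate of $\cM$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that $\gr\cM$ is integral. For each $\mu$, take $y^\mu\in\cM\cap\cL_{\ge\mu}$, with projection $y_\mu\in\cL(\mu)$. Let $f$ be a coefficient of the characteristic polynomial of $\ad$. Its polarization vanishes on weight vectors unless their weights add up to $0$. So only monomials $\prod t_\mu^{n_\mu}$ with $\sum n_\mu\mu=0$ occur in $f(\sum t_\mu y_\mu)$, and they have the same coefficients as in $f(\sum t_\mu y^\mu)$. The latter coefficients lie in $\cO$. Hence $\sum y_\mu$ is integral.

In particular $\cM_0\subseteq\frh_\cO$. Write $\cM_\alpha=\cO c_\alpha e_\alpha$. The integral element $c_\alpha e_\alpha+c_{-\alpha}e_{-\alpha}$ is conjugate to $sh_\alpha$, where $s^2=c_\alpha c_{-\alpha}$. Since $\bar h_\alpha\ne0$, we get $|c_\alpha c_{-\alpha}|\le1$. This proves (i).

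Equality forces $\cM_0=\frh_\cO$. So for every $x\in\frh_\cO$ there is an element $x+n\in\cM$ with $n\in\bigoplus_{\alpha>0}\cL(\alpha)$. If $x$ is regular, then $x+n$ is conjugate to $x$.
\end{proof}

\begin{lemma}\label{le:W}
If $w\in W$ acts on $\bar\frh$ as a scalar, then $w=\pm1$.
\end{lemma}

\begin{proof}
This is clear for $p=0$, so let $p>0$. As $w$ and $w^{-1}$ have the same characteristic polynomial, the scalar is $\pm1$. Hence one of the isometries $w'=\pm w$ is the identity on $\ZZ\Phi/p\ZZ\Phi$.

The short roots (all the roots, if there is only one length) are vectors of minimal length in $\ZZ\Phi$, and they span it. For such a root $\alpha$, the vector $w'\alpha-\alpha\in p\ZZ\Phi$ has at most twice the length of $\alpha$. So either $w'\alpha=\alpha$, or $p=2$ and $w'\alpha=-\alpha$. The sign is the same for two short roots that are not orthogonal. For $p=2$ the short roots form an irreducible system, type $B_r$ being excluded. Thus $w'=\pm1$.
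\end{proof}

Call $x\in\frh_\cO$ \emph{generic} if $\alpha(x)$ is a unit for all $\alpha\in\Phi$ and $\bar x$ is not an eigenvector of any $w\in W\setminus\{\pm1\}$. By Lemma \ref{le:W}, this is a nonempty Zariski open condition on $\bar x$. For generic $x$ we distinguish two cases, and define a subspace $\frz\subseteq\frh$ in each.

\begin{itemize}
\item \emph{Case I:} $p\ne2$ or $-1\notin W$. Here $w\bar x\ne\bar x$ for all $w\neq1$, and we put $\frz=0$.
\item \emph{Case II:} $p=2$ and $-1\in W$. Here the rank is at least $3$, and we put $\frz=\FF x$.
\end{itemize}

A form $\lambda\in\frh_\cO^*$ is \emph{admissible} for $x$ if $\lambda(\frz)=0$, all the $\lambda(h_\alpha)$ are units, and moreover $\lambda(wx-x)$ is a unit for all $w\ne1$ in Case I, and for all $w\ne\pm1$ in Case II. Among the forms vanishing on $\frz$, this is a nonempty open condition on $\bar\lambda$. (In Case II, $\bar h_\alpha\notin k\bar x$ because $\bar h_\alpha$ is an eigenvector of the reflection $s_\alpha$.)

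Put $\cR=\bigoplus_{\alpha\in\Phi}\cL(\alpha)$, and write the elements of $\cL$ as $y=y_0+y'$, with $y_0\in\frh$ and $y'=\sum y_\alpha e_\alpha\in\cR$. For $\lambda$ admissible for $x$, consider the quadratic form
\[
q_{x,\lambda}(y')=\sum_{\alpha>0}\rho_\alpha(x,\lambda)\,y_\alpha y_{-\alpha},
\qquad \rho_\alpha(x,\lambda)=\frac{\lambda(h_\alpha)}{\alpha(x)}\in\cO^\times.
\]
Its polar form $b_{x,\lambda}$ is unimodular on $\cC\cap\cR$.

\begin{lemma}\label{le:second}
Let $x$ be generic and let $\lambda$ be admissible for $x$. There is a symmetric bilinear form $H$ on $\frh$, with $H(\frz,\ker\lambda)=0$, such that for every integral lattice $\cM$ containing $x$ and all $y,u\in\cM$ the scalars
\[
\lambda(y_0),\qquad \tfrac12H(y_0,y_0)+q_{x,\lambda}(y'),\qquad H(y_0,u_0)+b_{x,\lambda}(y',u')
\]
lie in $\cO$.
\end{lemma}

\begin{proof}
In Case I put $f(h)=\prod_{w\in W}\lambda(wh-x)$. In Case II choose $\mu\in\frh_\cO^*$ with all the $\mu(wx)$ units, and put $f(h)=\prod_{w\in W/\{\pm1\}}\lambda(wh)\mu(wh)$. In both cases $f$ is $W$-invariant and $\cO$-valued on $\frh_\cO$. Exactly one of its linear factors vanishes at $x$, and the others are units there. After multiplying $f$ by a unit, we have $df_x=\lambda$.

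Let $H$ be the Hessian of $f$ at $x$. In Case II, $f$ is homogeneous, and Euler's identity gives $H(x,h)=(\deg f-1)\lambda(h)$. So $H(\frz,\ker\lambda)=0$ in both cases.

By Chevalley's restriction theorem, $f$ extends to an invariant polynomial on $\cL$. It is $\cO$-valued on integral elements, since their semisimple parts are conjugate into $\frh_\cO$. So for $y\in\cM$ the polynomial $f(x+ty)$ lies in $\cO[t]$.

Let $z=\sum_\alpha\alpha(x)^{-1}y_\alpha e_\alpha$, so that $[z,x]=-y'$. Modulo $t^3$ we have
\[
\exp(t\ad z)(x+ty)\equiv x+ty_0+t^2\bigl([z,y_0]+\tfrac12[z,y']\bigr).
\]
The component in $\frh$ of the coefficient of $t^2$ is $\sum_{\alpha>0}\alpha(x)^{-1}y_\alpha y_{-\alpha}h_\alpha$. By invariance, $df_x$ vanishes on $[\cL,x]=\cR$. Therefore
\[
f(x+ty)\equiv t\lambda(y_0)+t^2\bigl(\tfrac12H(y_0,y_0)+q_{x,\lambda}(y')\bigr)\pmod{t^3}.
\]
This shows that the first two scalars are in $\cO$. The third is obtained by polarizing the second.
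\end{proof}

\begin{theorem}\label{th:split}
Let $\cM$ be an integral lattice of volume $1$ that contains a generic element $x\in\frh_\cO$. Then
\[
\cM=\frh_\cO\oplus\bigoplus_{\alpha\in\Phi}\cO c_\alpha e_\alpha
\]
for scalars $c_\alpha$ with $|c_\alpha c_{-\alpha}|=1$. In particular, $[x,\cM]\subseteq\cM$.
\end{theorem}

\begin{proof}
The argument has four steps.

\smallskip
\noindent\textbf{1.}\quad Consider the flag $\frz\subseteq\frz\oplus\cR\subseteq\cL$. Put $\cM'=\cM\cap(\frz\oplus\cR)$ and let $\cN$ be its projection to $\cR$. The three lattices induced by $\cM$ are as follows.
\begin{itemize}
\item The lattice $\cM\cap\frz$ equals $\frh_\cO\cap\frz$, which is $0$ or $\cO x$.
\item For admissible $\lambda$, the form $b_{x,\lambda}$ is $\cO$-valued on $\cN$, by Lemma \ref{le:second} and because $H(\frz,\frz)=0$. So $\vol\cN\le1$.
\item By Nakayama's lemma, the admissible forms generate the annihilator of $\frz$ in $\frh_\cO^*$. So Lemma \ref{le:second} gives
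\begin{equation}\label{eq:proj}
y_0\in\frh_\cO+\frz\quad\text{for all }y\in\cM,
\end{equation}
and the lattice induced in $\frh/\frz$ has volume at most $1$.
\end{itemize}
The product of the three volumes is $1$, so each of them is $1$. Hence $\cN$ is self-dual for every $b_{x,\lambda}$, and $\cM$ and $\frh_\cO$ have the same image in $\frh/\frz$.

\smallskip
\noindent\textbf{2.}\quad Fix an admissible $\lambda$ and take $h\in\frh_\cO$, with $\lambda(h)=0$ if we are in Case II. By Step 1 there is $y\in\cM$ with $y_0\in h+\frz$. For $u\in\cM'$ we have $H(y_0,u_0)=0$, and hence $b_{x,\lambda}(y',u')\in\cO$. Self-duality gives $y'\in\cN$. Subtracting an element of $\cM'$ from $y$, we find $h+z\in\cM$ for some $z\in\frz$. This element is integral, so $z\in\frh_\cO\cap\frz\subseteq\cM$. Thus $h\in\cM$.

In Case I this proves $\frh_\cO\subseteq\cM$. In Case II the rank is at least $3$, so there are two admissible forms with independent reductions. Their kernels in $\frh_\cO$ generate $\frh_\cO$, and again $\frh_\cO\subseteq\cM$.

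Step 1 now applies to every generic element of $\frh_\cO$. In Case II, using \eqref{eq:proj} for two of them with independent reductions gives $y_0\in\frh_\cO$ for all $y\in\cM$. In Case I this is \eqref{eq:proj} itself. Therefore
\[
\cM=\frh_\cO\oplus\cN,\qquad\cN=\cM\cap\cR.
\]
Moreover, for \emph{every} generic $x$ and every $\lambda$ admissible for it, the form $q_{x,\lambda}$ is $\cO$-valued on $\cN$, and $\cN$ is self-dual for $b_{x,\lambda}$.

\smallskip
\noindent\textbf{3.}\quad We claim that for distinct positive roots $\alpha,\beta$, the residue of $\rho_\alpha(x,\lambda)/\rho_\beta(x,\lambda)$ depends on the pair $(x,\lambda)$.

Suppose it is a constant $c\in k^\times$. Letting $\lambda$ vary, we see that the vector
\[
\bar\beta(\bar x)\bar h_\alpha-c\,\bar\alpha(\bar x)\bar h_\beta
\]
is zero in Case I, and is a multiple of $\bar x$ in Case II. In the latter case it vanishes whenever $\bar x$ is outside the proper subspace $k\bar h_\alpha+k\bar h_\beta$. By density, it vanishes for all $\bar x$ in both cases.

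So $\bar\alpha$ is proportional to $\bar\beta$, and $\bar h_\alpha$ to $\bar h_\beta$. The nonzero operators $\bar\alpha\otimes\bar h_\alpha$ and $\bar\beta\otimes\bar h_\beta$ are then proportional, and in fact equal: for $p\ne2$ both have trace $2$, and for $p=2$ both are defined over the field with two elements. Hence $s_\alpha s_\beta\ne1$ acts trivially on $\bar\frh$. Lemma \ref{le:W} gives $s_\alpha s_\beta=-1$, so $p=2$ and the type is $B_2$ or $G_2$. These cases are excluded, and the claim follows.

\smallskip
\noindent\textbf{4.}\quad Fix a pair $(x,\lambda)$ and let $(\tilde x,\tilde\lambda)$ be another. Then $b_{\tilde x,\tilde\lambda}(\cdot,\cdot)=b_{x,\lambda}(D\cdot,\cdot)$, where $D$ acts on the plane $\cR_\alpha=\cL(\alpha)\oplus\cL(-\alpha)$ as the scalar $d_\alpha=\rho_\alpha(\tilde x,\tilde\lambda)/\rho_\alpha(x,\lambda)$. By self-duality, $D\cN\subseteq\cN$.

Given distinct positive roots $\alpha,\beta$, Step 3 allows us to choose $D$ with $d_\alpha-d_\beta$ a unit. The operator $(D-d_\beta)/(d_\alpha-d_\beta)$ then preserves $\cN$, is the identity on $\cR_\alpha$, and is zero on $\cR_\beta$. The product of these operators over all $\beta\ne\alpha$ is the projection onto $\cR_\alpha$. Hence $\cN=\bigoplus_{\alpha>0}(\cN\cap\cR_\alpha)$.

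The product $y_\alpha y_{-\alpha}$ is $\cO$-valued on $\cN\cap\cR_\alpha$. So this lattice lies in $\cO c_\alpha e_\alpha\oplus\cO c_{-\alpha}e_{-\alpha}$ for some scalars with $|c_\alpha c_{-\alpha}|\le1$. Since $\vol\cN=1$, all these inclusions and inequalities are equalities.
\end{proof}

\section{The main result}

Theorem \ref{th:split} can be applied to many Cartan subalgebras at once, and this forces closure under the bracket.

\begin{theorem}\label{th:main}
Assume that the residue characteristic is not $2$ if $\cL$ is of type $A_1$, $B_r$ or $G_2$. Then every integral lattice $\cM$ in $\cL$ satisfies $\vol\cM\le1$, and $\vol\cM=1$ if and only if $\cM$ is a Chevalley order.
\end{theorem}

\begin{proof}
The inequality is in Proposition \ref{pr:bound}, and Chevalley orders have volume $1$. Suppose that $\vol\cM=1$. By the same proposition we may assume that $\cM$ contains a generic $x\in\frh_\cO$, so that $\cM$ has the form given in Theorem \ref{th:split}.

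For $\alpha\in\Phi$ put $g=\exp\bigl(-\alpha(x)^{-1}c_\alpha\ad e_\alpha\bigr)$. Then $gx=x+c_\alpha e_\alpha\in\cM$. Theorem \ref{th:split}, applied to $g^{-1}\cM$, gives $[gx,\cM]\subseteq\cM$. Hence $[c_\alpha e_\alpha,\cM]\subseteq\cM$ for all $\alpha$, and $\cM$ is an order.

Let $\alpha,\beta,\gamma$ be roots with sum $0$. If one of them has maximal length, call it $\alpha$; then $[e_\alpha,e_\beta]=\pm e_{-\gamma}$. Otherwise the three roots are short, and the same formula holds except in type $G_2$, where the coefficient is $\pm2$. In every case the coefficient is a unit. So $|c_\alpha c_\beta|\le|c_{-\gamma}|$, that is, $|c_\alpha c_\beta c_\gamma|\le1$. The opposite roots give the reverse inequality.

Thus $|c_{\alpha+\beta}|=|c_\alpha||c_\beta|$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Let $t$ be the element of the maximal torus of $\bG$ with $\alpha(t)=c_\alpha$ for the simple roots $\alpha$. Induction on the height gives $|\alpha(t)|=|c_\alpha|$ for all roots, so $\cM=t\cC$.
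\end{proof}

\begin{remark}
The theorem fails in every excluded case. Let $p=2$.

For $\cL=\mathfrak{so}_{2r+1}(\FF)$, $r\ge1$, the matrices $E_{ij}-E_{ji}$ form a homogeneous basis for the fine grading by $\ZZ_2^{2r}$. They span an order that is unimodular for the form $\frac12\mathrm{trace}(yu)$. On $\cC$ this form has determinant $\pm2^{2r}$, because $\frh_\cO$ is unimodular and $e_\alpha$, $e_{-\alpha}$ pair to $1$ for long $\alpha$ and to $2$ for short $\alpha$. So that order has volume $|2|^{-r}>1$.

For type $G_2$, let $\alpha_1,\alpha_2,\alpha_3$ be short roots with sum $0$, and let $2c^3=1$. In $\cC$, replace each $e_{\pm\alpha_i}$ by $c^{\pm1}e_{\pm\alpha_i}$. The result is an order $\cM=\gr\cM$ of volume $1$. By the Iwasawa decomposition, every Chevalley order is the image of $\cC$ under an element of the Borel subgroup that fixes the flag $(\cL_{\ge\mu})$. Its graded lattice is therefore $t\cC$ for some $t$ in the torus. As $|c^3|\ne1$, the order $\cM$ is not of this form.
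\end{remark}

\begin{remark}
An integral lattice of smaller volume need not lie in any order, whatever $p$ is. In $\mathfrak{sl}_3(\FF)$, all linear combinations of $A=E_{12}+E_{23}$ and $B=E_{21}-E_{32}$ are nilpotent. So $\varepsilon^{-1}(\cO A+\cO B)+\varepsilon^2\mathfrak{sl}_3(\cO)$ is an integral lattice for $0\ne\varepsilon\in\cO$. But $\varepsilon^{-2}[A,B]=\varepsilon^{-2}\mathrm{diag}(1,-2,1)$ is not integral if $|\varepsilon|^2<|3|$.
\end{remark}

\section{Orders and the torsion of the grading group}

In this section $\FF=\overline{\QQ}_p$ and $\cO$ is its ring of integers. We regard $\bG$ as a Chevalley group scheme, so that $\bar\cC$ is the Lie algebra of $\bG_k$. Two results from the literature are needed.

\begin{itemize}
\item (Levy, McNinch and Testerman \cite{LMT}.) Every subalgebra of $\bar\cC$ consisting of nilpotent elements lies in the Lie algebra of a Borel subgroup if and only if $p$ is not a torsion prime of $\bG$.
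\item (Seshadri \cite{Ses}.) Let $R$ be the ring of integers of a finite extension of $\QQ_p$, and let $V$ be a $\bG_R$-module that is free of finite rank over $R$. Then the algebra $R[V]^{\bG}$ is finitely generated, and the morphism $V\to\Spec R[V]^{\bG}$ takes closed $\bG$-stable subsets to closed subsets.
\end{itemize}

The next lemma is the usual semistable reduction argument.

\begin{lemma}\label{le:git}
Let $y_1,\dots,y_n$ be a basis of $\cL$. There are $c\in\FF^\times$ and $g\in\bG(\FF)$ such that the elements $c\,gy_i$ lie in $\cC$, and their reductions do not all lie in the Lie algebra of the unipotent radical of one Borel subgroup.
\end{lemma}

\begin{proof}
Let $V$ be the sum of $n$ copies of the adjoint module, and put $v=(y_1,\dots,y_n)$. Take homogeneous generators $f_j$ of positive degree of $R[V]^{\bG}$. The determinant is an invariant that does not vanish at $v$, so we can choose $c$ with $\max_j|f_j(cv)|=1$. Enlarge $R$ so that $cv$ is defined over its field of fractions. Then the image of $cv$ in $\Spec R[V]^{\bG}$ extends to an $R$-point.

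Let $Z$ be the closure of the orbit of $cv$ in the $R$-scheme $V$. It is $\bG$-stable and flat over $R$. Its generic fiber is the orbit, because $\bG$ is closed in $\End(\cL)$. The image of $Z$ is closed, so it contains the whole $R$-point above, and $Z$ has a nonempty special fiber. By flatness $Z$ has an $\cO$-point, which is of the form $c\,gv$.

Some $f_j$ is nonzero at the reduction of this point. So no one-parameter subgroup contracts the reduction to $0$, and the last assertion follows.
\end{proof}

\begin{theorem}\label{th:orders}
For a simple Lie algebra $\cL$ over $\overline{\QQ}_p$, the following are equivalent:
\begin{enumerate}
\item Every order in $\cL$ is contained in a Chevalley order.
\item The grading group of every maximal inner grading on $\cL$ has no $p$-torsion.
\end{enumerate}
When they hold, the maximal orders are exactly the Chevalley orders.
\end{theorem}

\begin{proof}
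By Proposition \ref{pr:torsion}, condition (ii) says that $p$ is not a torsion prime.

Assume (ii), and apply Lemma \ref{le:git} to a basis $y_1,\dots,y_n$ of an order $\cM$. After conjugating, $c\cM\subseteq\cC$. Suppose that $|c|<1$. Then $[c\cM,c\cM]\subseteq c\cC\subseteq\frm\cC$, and the eigenvalues of $\ad y$ lie in $\frm$ for all $y\in c\cM$. So the reductions of the $cy_i$ span an abelian subalgebra of nilpotent elements. By \cite{LMT} it lies in the Lie algebra of a Borel subgroup, and hence in that of its unipotent radical. This contradicts the lemma. Thus $|c|\ge1$ and $\cM\subseteq\cC$. The last assertion follows, since all Chevalley orders have the same volume.

Now let $p$ be a torsion prime, and let $\frn\subseteq\bar\cC$ be a subalgebra of nilpotent elements that lies in the Lie algebra of no Borel subgroup. Lift a basis of $\frn$ to $u_1,\dots,u_m\in\cC$. By Engel's theorem there are a basis $v_1,\dots,v_n$ of $\cC$ and an element $0\ne\delta\in\frm$ such that
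\[
[u_l,v_i]\in\sum_{j>i}\cO v_j+\delta\cC\qquad\text{for all $l$ and $i$.}
\]
Take $\varepsilon$ with $\varepsilon^{n+1}=\delta$, and put $\Lambda=\sum_i\cO\varepsilon^{-i}v_i$. Then
\[
\cM=\{y\in\cL:[y,\Lambda]\subseteq\Lambda\}
\]
is an order, and it contains all the $\varepsilon^{-1}u_l$.

Suppose that $\cM\subseteq g\cC$. By the Cartan decomposition, $g=g_1tg_2$ with $g_1,g_2\in\bG(\cO)$ and $t$ in the maximal torus. Then $g_1^{-1}u_l\in\cC\cap\varepsilon t\cC$. The reduction of any element of this intersection is a combination of the $\bar e_\alpha$ with $|\alpha(t)|>1$. These roots belong to a positive system, so $\frn$ lies in the Lie algebra of a Borel subgroup. This is a contradiction, and (i) fails.
\end{proof}

\begin{remark}
For $\mathfrak{sl}_p(\FF)$ the grading itself provides such an order. Let $\zeta$ be a primitive $p$th root of unity, and let $X,Y$ be the Pauli matrices, with $X^p=Y^p=1$ and $XY=\zeta YX$. The elements $X^aY^b/(\zeta-1)$, for $0\ne(a,b)\in\ZZ_p^2$, span a graded order.

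A Chevalley order consists of the traceless parts of the elements of $\End_\cO(\Lambda)$, for a lattice $\Lambda$ in $\FF^p$. If it contained the graded order, then $X$ and $Y$ would lie in $\FF1+(\zeta-1)\End_\cO(\Lambda)$. We would get $YX=[X,Y]/(\zeta-1)\in(\zeta-1)\End_\cO(\Lambda)$, although $\det(YX)$ is a unit.
\end{remark}

\section{Applications}

Theorem \ref{th:main} holds for all valuation rings, so it can be globalized. It then detects good reduction from the characteristic polynomial alone. Let $d_\Phi$ be the determinant of the Killing form on the $\ZZ$-span of the fundamental coweights and the $e_\alpha$.

\begin{theorem}\label{th:normal}
Let $R$ be an integrally closed domain whose field of fractions $K$ has characteristic zero. Let $y_1,\dots,y_n$ be a basis of a central simple Lie algebra of type $\Phi$ over $K$, and let $d$ be the determinant of the Killing form in this basis. If the type is $A_1$, $B_r$ or $G_2$, assume that $2\in R^\times$. Suppose that the characteristic polynomial of $\ad(t_1y_1+\dots+t_ny_n)$ has coefficients in $R[t_1,\dots,t_n]$. Then:
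\begin{enumerate}
\item $d/d_\Phi\in R$.
\item If $d/d_\Phi\in R^\times$, then $\sum_iRy_i$ is closed under the bracket, and its fiber at every prime of $R$ is a form of the Lie algebra of the adjoint group of type $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\FF$ be an algebraic closure of $K$, and let $\cO\ne\FF$ be a valuation ring of $\FF$ containing $R$. The lattice $\cM=\sum_i\cO y_i$ is integral, and $(\vol\cM)^2=|d/d_\Phi|$. By Theorem \ref{th:main}, $d/d_\Phi\in\cO$, and under the hypothesis of (ii) the lattice $\cM$ is a Chevalley order.

An element of $K$ that lies in all these rings $\cO$ lies in $R$. Applying this to $d/d_\Phi$ and to the structure constants gives (i) and the first part of (ii). Every nonzero prime of $R$ is $R\cap\frm$ for some $\cO$, and this gives the assertion on the fibers.
\end{proof}

For $E_8$, the hypothesis in (ii) says that $\frac1{60}$ times the Killing form is unimodular on the lattice, and no prime has to be inverted.

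\smallskip

Finally, the fine gradings by $\ZZ_2^3$ on $G_2$, by $\ZZ_3^3$ on $F_4$ and by $\ZZ_5^3$ on $E_8$ give \emph{orthogonal decompositions} \cite{KT}, that is, decompositions of $\cL$ into Cartan subalgebras that are mutually orthogonal for the Killing form. We return to the notation of Section 3.

\begin{corollary}
Let $\cL=\frh^1\oplus\dots\oplus\frh^m$ be any orthogonal decomposition, where $\cL$ is of type $F_4$ or $E_8$, or of type $G_2$ with $p\ne2$. Let $\cM$ be the sum of the lattices of integral elements of the $\frh^i$. Then either $\cM$ contains an element that is not integral, or $\cM$ is a Chevalley order.
\end{corollary}

\begin{proof}
Scale the Killing form so that the coroots of the long roots have square length $2$. Its determinant on $\frh_\cO$ is $3$, $4$ or $1$ for $G_2$, $F_4$ or $E_8$, respectively, while $m=7$, $13$ or $31$. On $\cC\cap\cR$ the determinant is, up to sign, $3^6$, $2^{24}$ or $1$, the contribution coming from the short roots. So the determinants on $\cM$ and on $\cC$ agree up to sign. Hence $\vol\cM=1$, and Theorem \ref{th:main} applies.
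\end{proof}

\end{document}
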